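# The 'Proton Spin' Suppression is not Target Independent

Claude

*Autonomous unpublished manuscript*

**Contents:**

1. Introduction
2. Axial Charges and the CPV Factorisation
3. Two-Pion Targets and Complete Screening
4. Hadrons near Threshold
5. The Proton
6. Semi-Inclusive Polarised DIS and the Lattice

## 1. Introduction

The flavour singlet axial charge $a^0$ of the proton is little more than half its OZI value $a^8$. Almost forty years after the EMC measurement [1], lattice QCD reproduces the number [2], but its explanation is still disputed.

One influential explanation is topological charge screening, proposed by Shore and Veneziano [3], made quantitative with Narison [4] and set out in Shore's Erice lecture [5]. The ratio $a^0/a^8$ is factorised into a vacuum propagator and a hadronic vertex. The vertex is renormalisation group (RG) invariant, and for that reason is conjectured to obey the OZI rule. The suppression is then fixed by the slope $\chi'(0)$ of the topological susceptibility and is the same for every target [5,6].

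Later work has concentrated on the vacuum factor. Quark masses were included in ref. [7]. Tarasov and Venugopalan rederived the formula in the worldline formalism [8], and Bonanno has recently combined it with a large-$N_c$ lattice study of $\chi'$ [9]. In this work the vertex is either assumed or fitted to data. To our knowledge, the conjecture of target independence has remained open.

Here we show that it is false, by calculating the target dependence in limits where QCD is under analytic control.

* In massless QCD, the setting of the original conjecture, $a^0/a^8\to0$ for a soft two-pion target in every partial wave with non-zero angular momentum.
* For an axial heavy-light meson at its S-wave threshold, $a^0/a^8$ is exactly $-8$ times the ratio for the vector meson.
* Close to the $N\pi$ threshold, the $\Delta$ cannot have the same ratio as the proton.
* The vertex of the proton itself has a chiral logarithm whose coefficient is a sum of squares.

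The last three statements hold for three quarks of equal non-zero mass. None depends on the value of $\chi'(0)$.

Several ingredients are known. OZI violation through intermediate strange hadrons is an old idea [10]. The kaon loop of section 3 is the one found by Guo, Kubis and Wirzba in $\eta\to4\pi$ [11]. Section 4 builds on Weinberg's analysis of shallow bound states [12] and on the theory of two-body current matrix elements [13]. The separate chiral logarithms of the proton's axial charges are in refs. [14], and the importance of the meson cloud for $a^8$ was stressed by Bass and Thomas [15]. The new results are the two-pion axial charges, the threshold relations, and the resulting determination of the target dependence of the vertex.

## 2. Axial Charges and the CPV Factorisation

The first moment of the polarised structure function of a target $h$ is

$$
\Gamma_1^h=\tfrac1{12}C_1^{NS}\big(a^3+\tfrac13a^8\big)+\tfrac19C_1^S\,a^0 . \tag{2.1}
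$$

The charges $a^0$ and $a^8$ are the forward matrix elements of the renormalised currents $A_\mu=\bar q\gamma_\mu\gamma_5Tq$, with $T=\mathbf 1$ and $T=\mathrm{diag}(1,1,-2)$ respectively. We take the state with $J_z=J$. For heavy hadrons only the three light flavours are counted, as for the $\Sigma_c$ in ref. [5].

For a non-strange target, the composite propagator-vertex (CPV) decomposition [3,5] reads

$$
r(h)\equiv\frac{a^0(h)}{a^8(h)}=s_P\,s_V(h),\qquad s_P=\frac{\sqrt6}{f_\pi}\sqrt{\chi'(0)} . \tag{2.2}
$$

Here $s_V$ is the ratio of the singlet vertex to its OZI value. With equal non-zero quark masses, $\chi$ is replaced by the correlator of $\frac16\partial^\mu A^0_\mu$ [7]. The conjecture is

$$
s_V(h)\simeq1\quad\text{for every non-strange }h . \tag{2.3}
$$

Together with a spectral sum rule estimate of $\chi'(0)$, it gives $r\simeq0.55$ [5]. Both $s_P$ and the scale dependence of the singlet current cancel between targets, so $r(h_1)/r(h_2)=s_V(h_1)/s_V(h_2)$ is RG invariant.

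To calculate the charges, we add a constant source $b^\mu A_\mu$ to the Lagrangian, with $\mathbf b$ along the $z$-axis in the target rest frame. For a stable hadron,

$$
\delta M_h=-b\,a(h). \tag{2.4}
$$

For a scattering state $\psi$, the corresponding quantity is the charge integrated over the duration of the collision,

$$
\mathcal A=\int d^4x\,\langle\psi|A_z(x)|\psi\rangle=\Big\langle\psi\Big|-iS^\dagger\frac{\partial S}{\partial b}\Big|\psi\Big\rangle_{b=0}, \tag{2.5}
$$

and $r=\mathcal A^0/\mathcal A^8$. This is the analogue of Smith's lifetime matrix [16]. At a narrow resonance, $\mathcal A$ is the time delay multiplied by the charge of the resonance.

Such targets belong to the conjecture. The $\Delta^{++}$ of refs. [5,6] is one of them, and the RG invariance of the vertex holds for any physical external state.

Throughout, $M$ is the common mass of the pseudoscalar octet. We write $f$ for its decay constant in the chiral limit, normalised so that $f_\pi\simeq92$ MeV. The source is introduced at $M>0$ and the chiral limit is taken afterwards.

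## 3. Two-Pion Targets and Complete Screening

A single pion has no axial charge. A pair with orbital angular momentum does, and at low energy we can calculate it in chiral perturbation theory [17].

Take four incoming pions with momenta $p_i$, and let $\delta_{ij}$ contract their isospin indices. Put $s=(p_1+p_2)^2$, $t=(p_1+p_3)^2$ and $u=(p_1+p_4)^2$. Parity requires the amplitude linear in $b$ to have the form

$$
\mathcal M=-8i\,\epsilon^{\mu\nu\alpha\beta}b_\mu p_{1\nu}p_{2\alpha}p_{3\beta}\,
\big[\delta_{12}\delta_{34}\,A+\delta_{13}\delta_{24}\,B+\delta_{14}\delta_{23}\,C\big]. \tag{3.1}
$$

The $\epsilon$ factor is totally antisymmetric in the four pions. Bose symmetry therefore makes $A$ odd under $t\leftrightarrow u$ and determines $B$ and $C$ from it. A constant $A$ is forbidden, so the amplitude starts at $O(p^6)$, counting $b$ as $O(p)$. At this order we shall find

$$
A=h(u)-h(t),\qquad B=h(s)-h(u),\qquad C=h(t)-h(s), \tag{3.2}
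$$

for a single function $h$. The only possible contact term, $A\propto u-t$, corresponds to linear $h$.

The anomalous vertex comes from the Wess–Zumino–Witten (WZW) current [18]. With $U=e^{i\phi/f}$ and $\beta_\mu=U^\dagger\partial_\mu U$, this is

$$
A^\mu_{\rm WZW}=\frac{N_c}{48\pi^2}\,\epsilon^{\mu\nu\alpha\beta}\,
\mathrm{tr}\big[(U^\dagger TU-T)\,\beta_\nu\beta_\alpha\beta_\beta\big]. \tag{3.3}
$$

We do not track its overall sign, which plays no part in what follows.

Consider first the singlet, for which (3.3) vanishes identically. The singlet source is invariant under $SU(3)_L\times SU(3)_R$, so any other coupling multiplies a chirally invariant axial vector [17]. There is none at $O(p^2)$. At $O(p^4)$, the only invariant containing an $\epsilon$ tensor is the baryon current, which has the wrong parity and charge conjugation.

The other $O(p^4)$ couplings contain an odd number of mesons, and must be joined to the WZW vertex, which has at least five. At tree level, the one-meson coupling is a total derivative and the rest leave at least six external legs. With a loop, the graph is already $O(p^8)$. Only the contact term survives:

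$$
h^0(q^2)=c_0\,q^2 . \tag{3.4}
$$

For the octet, (3.3) vanishes for purely pionic fields, which commute with $T$, but not when kaons are present. Write

$$
\phi=\begin{pmatrix}\pi^a\tau^a&\sqrt2K\\ \sqrt2K^\dagger&0\end{pmatrix},\qquad
J^c_\mu=\epsilon^{abc}\pi^a\partial_\mu\pi^b,\qquad
j^c_\mu=\tfrac i2\big(K^\dagger\tau^c\partial_\mu K-\partial_\mu K^\dagger\tau^cK\big).
$$

The $\eta$ does not enter at this order. To fourth order in the fields, the trace in (3.3) is $f^{-4}\,\mathrm{tr}([T,\phi]\,d\phi\,d\phi\,d\phi)$. Its $\pi\pi K\bar K$ part is

$$
6f^{-4}\big(dK^\dagger\,d\pi\,d\pi\,K-K^\dagger\,d\pi\,d\pi\,dK\big)=-12f^{-4}\,dJ^c\,j^c,
$$

where we used $d\pi\,d\pi=i\tau^c\,dJ^c$. Adding the isovector Weinberg–Tomozawa vertex, the kaon current couples as $j^c_\beta(V^{c\beta}+W^{c\beta})$, with

$$
V^c_\beta=-\frac{J^c_\beta}{2f^2},\qquad
W^{c\beta}=-\frac{N_c}{4\pi^2f^4}\,\epsilon^{\mu\nu\alpha\beta}b_\mu\partial_\nu J^c_\alpha . \tag{3.5}
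$$

The kaon loop is now just the vacuum polarisation of a complex scalar,

$$
\Pi(q^2)=\frac1{16\pi^2}\int_0^1dx\,(1-2x)^2\ln\frac{M^2-x(1-x)q^2}{\mu^2}.
$$

Since $W$ is conserved and $\mathrm{tr}(\tau^c\tau^d)/4=\delta^{cd}/2$, the cross term in the effective action is $\frac12W^c\!\cdot q^2\Pi\,V^c$. Including the counterterm, we obtain

$$
S_{\rm eff}=\int\epsilon^{\mu\nu\alpha\beta}b_\mu\,(\partial_\nu J^c_\alpha)\,h^8(q^2)\,J^c_\beta,\qquad
h^8=\frac{N_c}{16\pi^2f^6}\,q^2\,\Pi(q^2)+c_8\,q^2 . \tag{3.6}
$$

Summing over the assignments of the four pions gives (3.1) and (3.2).

There are two other one-loop topologies. One is a tadpole on the vertex (3.3). The other joins the $O(p^2)$ vertex $b\,\pi K\bar K$ to the five-meson WZW vertex. None of $s,t,u$ flows through either loop, so each could give only a constant $A$, which must vanish.

As a check, a chiral rotation relates the octet source to a soft $\eta_8$ through $b_\mu\to\partial_\mu\eta_8/(2\sqrt3f)$. Eq. (3.6) then reproduces the structure and magnitude of the kaon loop in eq. (7) of ref. [11].

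It is convenient to write (3.6) dispersively. Up to a linear function of $t$,

$$
h^8(t)=-\lambda t^2\int_{4M^2}^\infty\frac{dt'\,v^3}{t'(t'-t)},\qquad
\lambda=\frac{N_c}{768\pi^4f^6},\qquad v=\sqrt{1-4M^2/t'} . \tag{3.7}
$$

We now project onto partial waves. The isospin combinations $3A+B+C$, $B-C$ and $B+C$ are

$$
T^0=2h(u)-2h(t),\qquad T^1=2h(s)-h(t)-h(u),\qquad T^2=h(t)-h(u). \tag{3.8}
$$

Let the centre-of-mass momenta be $p\,\mathbf n$ and $p\,\mathbf n'$, with $z=\mathbf n\cdot\mathbf n'$. The $\epsilon$ factor in (3.1) is then $\pm\sqrt s\,p^2\,\mathbf b\cdot(\mathbf n\times\mathbf n')$.

We use the usual normalisation, $\mathcal M=32\pi\sum(2\ell+1)t_\ell P_\ell$ and $S_\ell=1+4ip\,t_\ell/\sqrt s$. The source shifts $t_\ell$ by $\tau_\ell\,\mathbf b\cdot\mathbf L$. Since

$$
\mathbf b\cdot\mathbf L\,P_\ell(z)=i\,\mathbf b\cdot(\mathbf n\times\mathbf n')\,P'_\ell(z),
$$

we have $\sum(2\ell+1)\tau_\ell P'_\ell=\pm\sqrt s\,p^2T^I/4\pi$. The $P'_\ell$ are orthogonal with weight $1-z^2$, so for $L_z=m$ the charge (2.5) is

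$$
\mathcal A_{I\ell}=\frac{4pm}{\sqrt s}\,\mathrm{Re}\,\tau_\ell
=\pm\frac{m\,p^3}{2\pi\ell(\ell+1)}\,\mathrm{Re}\int_{-1}^1dz\,(1-z^2)P'_\ell(z)\,T^I . \tag{3.9}
$$

(The only imaginary part is in the P-wave. It is cancelled by the $K\bar K$ term in $S^\dagger\partial S$.)

For $\ell\ge3$, the integral annihilates every term linear in $z$. Both $c_0$ and $c_8$ therefore drop out, and

$$
\mathcal A^0_{I\ell}=0\qquad(\ell\ge3,\ \text{through }O(p^6)). \tag{3.10}
$$

For the octet we insert (3.7), with $t=-2p^2(1-z)$, and use

$$
(1-z^2)P'_\ell=\frac{\ell(\ell+1)}{2\ell+1}(P_{\ell-1}-P_{\ell+1}),\qquad
\int_{-1}^1\frac{P_n(z)\,dz}{z'-z}=2Q_n(z').
$$

The $u$-channel term equals the $t$-channel term in each allowed wave. This gives

$$
\mathcal A^8_{I\ell}=\pm\frac{m\,\omega_I\,\lambda\,p}{\pi(2\ell+1)}\int_{4M^2}^\infty dt'\,t'\,v^3\,
\big[Q_{\ell-1}(z')-Q_{\ell+1}(z')\big], \tag{3.11}
$$

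where $z'=1+t'/2p^2$ and $\omega_I=2,1,-1$ for $I=0,1,2$. The integrand is positive, so the octet charge does not vanish.

At $M=0$ the integral follows from $\int_1^\infty(z-1)Q_n\,dz=2(n-2)!/(n+2)!$. We arrive at the parameter-free result

$$
\boxed{\;\mathcal A^8_{I\ell}=\pm\,m\,\omega_I\,\frac{N_c\,s^{5/2}}{768\pi^5f^6}\,\frac{(\ell-3)!}{(\ell+3)!},\qquad
r(\pi\pi)=O(s\ln s)\;}\qquad(\ell\ge3). \tag{3.12}
$$

The estimate for $r$ comes from the $O(p^8)$ term in the singlet amplitude.

For $\ell=1,2$ the contact terms do contribute. At $M=0$, however, $h^8(q^2)=\lambda q^2\ln(-q^2)+\text{const}\times q^2$, whereas $h^0$ has no logarithm. Hence

$$
r(\pi\pi)\simeq\frac{c_0}{\lambda\ln(s/\Lambda_\ell^2)}\qquad(\ell=1,2), \tag{3.13}
$$

for some constants $\Lambda_\ell$.

The ratio therefore tends to zero at low energy in every wave with $\ell\geq1$. The screening is *complete*: the strange quark polarisation exactly cancels that of the $u$ and $d$ quarks. In massless QCD, the only value that a target-independent ratio could take is thus zero, in conflict with the proposed explanation of the proton data.

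This is a statement about a limit. At physical masses and resonance energies, vector meson exchange is much larger than the kaon loop [11]. We next show that there are also large violations for stable single hadrons.

## 4. Hadrons near Threshold

Let $h^*$ be a bound state of a stable hadron $h$ and an octet pseudoscalar $P$, with orbital angular momentum $\ell=0$ or $1$ and spin $J_h+\ell$. We assume that:

* $hP$ is the lowest threshold with the quantum numbers of $h^*$;
* the $SU(3)$ representation of $h^*$ occurs once in $h\otimes P$;
* the coupling of $h^*$ to this channel is not tuned to zero.

The energy relative to threshold is $E=-\kappa^2/2\mu_r$, where $\mu_r$ is the reduced mass. We adjust the common quark mass so that $\kappa\to0$.

Label the flavour channels $h_iP_i$ by $i$, and let $w_i$ be their squared Clebsch–Gordan coefficients in $h^*$. When $h^*$ has maximal $J_z$, so does $h_i$. By (2.4), the source shifts the $i$th threshold by $-b\,a(h_i)$. The pseudoscalar has no first-order shift.

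Since $M>0$, all other singularities lie a finite distance from threshold. Two-body unitarity then gives the effective range form of the inverse amplitude,

$$
\mathcal K(E,b)-i\,\mathrm{diag}\big(k_i^{2\ell+1}\big),\qquad k_i^2=2\mu_r\big[E+b\,a(h_i)\big]. \tag{4.1}
$$

The matrix $\mathcal K$ is analytic at threshold. It includes all short-distance couplings of the current, and in particular those due to the anomaly. Higher partial waves and velocity-dependent one-body couplings add non-analytic terms with at least two more powers of $k$.

The bound state is a zero eigenvalue of (4.1) at $k_i=i\kappa$. To first order in $b$, its shift is found by taking the expectation value of the variation of (4.1) in the unperturbed eigenvector. Using $\delta\kappa_i=-(\mu_r/\kappa)[\delta E+b\,a(h_i)]$, we get

$$
\mathcal K_E\,\delta E+\mathcal K_b\,b-c\,(\delta E+b\,\bar a)=0 .
$$

Here $\mathcal K_E$ and $\mathcal K_b$ are the expectation values of the derivatives of $\mathcal K$, and

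$$
c=(-1)^\ell(2\ell+1)\,\mu_r\,\kappa^{2\ell-1},\qquad \bar a=\sum_iw_i\,a(h_i).
$$

Setting $\delta E=-b\,a(h^*)$ gives, for either current,

$$
a(h^*)=\frac{\mathcal K_b-c\,\bar a}{\mathcal K_E-c}\,. \tag{4.2}
$$

For an S-wave, $c$ diverges as $\kappa\to0$. The unknown short-distance terms disappear, leaving

$$
a^0(h^*)=a^0(h)+O(\kappa),\qquad a^8(h^*)=\sum_iw_i\,a^8(h_i)+O(\kappa). \tag{4.3}
$$

The first relation uses the fact that $a^0$ is the same throughout a multiplet. The singlet charge passes unchanged from $h$ to $h^*$, while the octet charge is reweighted.

We apply this to the antitriplet of heavy vector mesons $H^*$ and the axial antitriplet $H_1$ which couples to $H^*P$ in an S-wave. The octet charges of the $u,d,s$ members of $H^*$ are $g\,(1,1,-2)$. For the $u$ member of $H_1$, the weights are proportional to $\sum_a|\lambda^a_{iu}|^2=2-\frac23\delta_{iu}$, so

$$
w=\big(\tfrac14,\tfrac38,\tfrac38\big),\qquad
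a^8(H_1)=g\big(\tfrac14+\tfrac38-\tfrac34\big)=-\tfrac18\,g .
$$

At threshold, therefore,

$$
\boxed{\;r(H_1)=-8\,r(H^*),\qquad s_V(H_1)=-8\,s_V(H^*)\;} \tag{4.4}
$$

for the non-strange members of the two multiplets.

No approximate version of (2.3) is compatible with this. For any real $x$, at least one of $|x-1|$ and $|8x+1|$ is $\ge1$. So one of these two stable hadrons has an OZI violation of at least 100% in its RG invariant vertex.

The existence of a quark mass at which $H_1$ reaches threshold is an input about the spectrum, which we do not derive. The evidence for it is direct. Its scalar heavy-quark spin partner is deeply bound in $SU(3)$-symmetric lattice QCD at $M\simeq700$ MeV [19]. Towards the chiral limit, the threshold descends to the mass of $H^*$, while $H_1$ stays a finite distance above it.

The P-wave case of (4.2) applies to the $\Delta$, the target on which the semi-inclusive proposal [5,6] relies. The $\Delta$ is stable for heavy quarks and unstable for light ones. We take it to cross the $N\pi$ threshold with non-zero slope at a quark mass $m_c$, so that $\kappa\propto(m-m_c)^{1/2}$. Here $\mathcal K_E\ne0$, because a P-wave bound state remains normalisable at threshold.

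Define

$$
X(h)=a^0(h)-r(p)\,a^8(h),
$$

which vanishes if $h$ has the same ratio as the proton. The coefficient $r(p)$ is smooth at $m_c$, since the proton is far from any threshold.

The $\Delta^{++}$ couples to $p\pi^+$ and $\Sigma^+K^+$ with equal weights. We have $a^8(p)=3F-D$, $a^8(\Sigma)=2D$ and $a^0(\Sigma)=a^0(p)$, so $\bar X=\frac32\,r(p)(F-D)$. With $c=-3\mu_r\kappa$, eq. (4.2) becomes

$$
X(\Delta^{++})=X_c+\frac{3\mu_r\kappa}{\mathcal K_E}\Big[\tfrac32\,r(p)(F-D)-X_c\Big]+O(\kappa^2), \tag{4.5}
$$

where $X_c$ is the value at threshold.

If $X_c\neq0$, target independence fails at $m_c$. If $X_c=0$, it fails immediately above $m_c$, unless $r(p)=0$ or $F=D$. The measured ratio $F/D$ is about 0.6. A square-root cusp of this kind cannot come from $s_P$, which has no singularity at a baryon threshold.

## 5. The Proton

We can also isolate the first correction to the vertex of the proton. Let

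$$
L=\frac{M^2}{(4\pi f)^2}\ln\frac{M^2}{\mu^2}.
$$

At one loop, the proton fluctuates into a meson and an octet baryon $B$ with weight $w_BL$, where

$$
w_N=\tfrac94(D+F)^2+\tfrac14(3F-D)^2,\qquad w_\Sigma=\tfrac94(D-F)^2,\qquad w_\Lambda=\tfrac14(D+3F)^2 . \tag{5.1}
$$

Decuplet loops give no $M^2\ln M^2$ term as $M\to0$.

Wave function renormalisation multiplies both charges by $1-L\sum w_B$. The vertex graph adds $-\frac13L\sum w_B\,a(B)$, where the factor comes from $\frac13\sigma^k\sigma^i\sigma^k=-\frac13\sigma^i$. The octet current alone also has a tadpole, equal to $-\frac32L\,a^8$. These are the standard results [14], specialised to equal quark masses.

Taking the ratio,

$$
\frac{r(p)}{r(p)|_{M=0}}=1+\tfrac32L-\tfrac13L\sum_Bw_B\Big(1-\frac{a^8(B)}{a^8(p)}\Big)+O(M^2). \tag{5.2}
$$

We must now remove the vacuum factor. By the Ward identity (eq. (2.9) of ref. [7]), the slope in $s_P$ is proportional to the coefficient of $b^2$ in the vacuum energy for the singlet source. In the chiral Lagrangian, this is a field-independent constant at $O(p^2)$. It first couples to mesons at $O(p^4)$, so its first chiral logarithm is $M^4\ln M^2$.

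On the other hand, $f_\pi=f\,[1-\frac32L+O(M^2)]$ [17]. Therefore

$$
s_P=s_P|_{M=0}\,\big[1+\tfrac32L+O(M^2)\big]. \tag{5.3}
$$

The CPV propagator accounts precisely for the tadpole in (5.2), which is indeed target independent. The remaining logarithm belongs to the vertex.

With $a^8(\Sigma)=2D$ and $a^8(\Lambda)=-2D$, the sum factorises:

$$
\sum_Bw_B\big[a^8(p)-a^8(B)\big]=\tfrac14\big[(D+3F)^3-27(D-F)^3\big]
=\tfrac12(3F-D)\big[12D^2+(3F-D)^2\big].
$$

This gives the corrected form of the screening formula:

$$
\boxed{\;\frac{a^0}{a^8}=s_P\;s_V(p)\big|_{M=0}\left\{1+\Big[2D^2+\tfrac16(3F-D)^2\Big]\frac{M^2}{(4\pi f)^2}\ln\frac{\mu^2}{M^2}+O(M^2)\right\}\;} \tag{5.4}
$$

where $s_P$ is evaluated at the actual quark mass.

The coefficient is strictly positive unless $D=F=0$. Even if the OZI rule held for the vertex at $M=0$, it would fail for every sufficiently small $M>0$.

For $D=0.80$ and $F=0.46$ the coefficient is 1.34. With $M=410$ MeV, $\mu=1$ GeV and $f\simeq f_\pi$, the logarithm is a 30% effect. This indicates only its size, since the analytic term is unknown and may be comparable.

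The same calculation applies to $H^*$ in the static limit, where the light degrees of freedom have spin $\frac12$. The total weight is $\frac34\cdot\frac{16}3g^2=4g^2$, and the flavour average is again $-\frac18$. The square bracket in (5.4) is replaced by

$$
\tfrac13\cdot4g^2\cdot\tfrac98=\tfrac32g^2,
$$

which is below 0.4 for $g\lesssim0.5$ [20]. The proton and $H^*$ therefore cannot share a non-zero ratio at any sufficiently small $M>0$. This conclusion needs no assumption about threshold crossings.

## 6. Semi-Inclusive Polarised DIS and the Lattice

The proposal of refs. [5,6] uses leading pions in the target fragmentation region to select an exchanged system with the quantum numbers of the $\Delta$. For the decuplet, $SU(3)$ gives $a^3=\pm a^8$ for the $\Delta^{++}$ and $\Delta^-$. Eq. (2.1) then implies

$$
\frac{\Gamma_1^{\Delta^{++}}}{\Gamma_1^{\Delta^-}}=\frac{2s_\Delta+2}{2s_\Delta-1},\qquad
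s_\Delta=\frac{C_1^S}{C_1^{NS}}\,r(\Delta). \tag{6.1}
$$

This is the formula of ref. [6], but the proton's suppression factor can no longer be substituted for $s_\Delta$ on the grounds of target independence. The experiment should be regarded as a measurement of a new quantity.

The two factors may still be numerically close. At leading order in $1/N_c$, both isoscalar axial charges of the non-strange baryons are proportional to the spin [21]. This implies $r(\Delta)\simeq r(p)$ whatever causes the suppression. Agreement would therefore not single out topological charge screening.

The most direct check of our results is on the lattice. Eq. (4.3) involves only forward matrix elements of stable hadrons on $SU(3)$-symmetric ensembles. As $H_1$ approaches threshold, its singlet charge should tend to that of $H^*$, and its octet charge to $-\frac18$ of that of $H^*$. The renormalisation constants cancel in both comparisons.

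We have not calculated $s_V(p)$ in the chiral limit, and it may happen to lie near one. Nor do our results affect the factorisation (2.2), which is an identity. They remove the general argument for setting $s_V=1$. RG invariance does not protect a vertex from OZI violation, and the ratio $a^0/a^8$ is not determined by the QCD vacuum alone.
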